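\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\arc}{\mathcal{A}(S)}
\newcommand{\arcp}{\mathcal{A}(S')}
\newcommand{\Mod}{\mathrm{Mod}^{\pm}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A Short Proof of Finite Rigidity for Arc Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shinkle proved that the arc complex of a closed orientable surface with marked points contains a finite rigid set, unless the surface is the sphere with three marked points. We give a short proof of this theorem, with an explicit rigid set: the union of the triangulations within three flips of any triangulation whose vertices all have valence at least three. A locally injective map preserves the number of triangles shared by two arcs, and one polynomial identity recovers the surface from the way these numbers change under a flip. No earlier rigidity theorem is used.
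\end{abstract}

\section{Introduction}

Throughout, $S$ and $S'$ are closed, connected, orientable surfaces, each with a finite nonempty set of marked points, and $S_{g,n}$ is the one with genus $g$ and $n$ marked points. Harer's \emph{arc complex} $\arc$ \cite{Harer} has a vertex for each isotopy class of essential arcs on $S$, and a simplex for each set of classes that can be realized disjointly. The extended mapping class group $\Mod(S)$ acts on it.

Ivanov \cite{Ivanov} showed that automorphisms of the curve complex come from homeomorphisms in genus at least two, and Aramayona--Leininger \cite{AL} found finite subcomplexes that already detect this. For the arc complex, the first step was taken by Irmak--McCarthy \cite{IM} and the second by Shinkle \cite{Sh1}. The purpose of this paper is to give a simpler proof of Shinkle's theorem.

We call a simplicial map \emph{locally injective} when it is one-to-one on each closed vertex star.

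\begin{theorem}[{\cite[Theorem 1.1]{Sh1}}]\label{main}
If $S\neq S_{0,3}$, then $\arc$ has a finite subcomplex $\X$ with the following property. Whenever $\dim\arcp\leq\dim\arc$, every locally injective simplicial map
\[\lambda:\X\to\arcp\]
is induced by a homeomorphism $H:S\to S'$. The isotopy class of $H$ is unique, except that for $S=S_{0,1}$, $S_{0,2}$, $S_{1,1}$ it is unique up to the center of $\Mod(S)$.
\end{theorem}

Such a subcomplex is called \emph{rigid}. For $S\neq S_{0,1},S_{0,2}$, we show that one may start with any triangulation whose vertices all have valence at least three, and take for $\X$ the union of the triangulations within three flips of it. The other results of \cite{Sh1} follow as well.

\begin{corollary}\label{global}
If $S\neq S_{0,3}$, then $\arc$ is rigid and is the union of an increasing sequence of finite rigid sets.
\end{corollary}

\begin{corollary}\label{iso}
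Surfaces with isomorphic arc complexes are homeomorphic.
\end{corollary}

The proof in \cite{Sh1}, which follows \cite{IM}, shows in turn that $\lambda$ preserves intersection number one, embedded triangles, folded triangles, and the relative orientation of adjacent triangles. The last three steps each need auxiliary arcs and an inspection of the possible configurations in $S'$. The surface $S_{1,1}$ needs a separate argument, which uses the theorem of Irmak--McCarthy. Sadanand--Shinkle \cite{SS} give a second route, for injective maps and excluding $S_{0,n}$ with $n\leq4$ and $S_{1,n}$ with $n\leq2$. Their deduction is brief, but it starts from finite rigidity of the flip graph \cite{Sh2} together with the rigidity theorem of Aramayona--Koberda--Parlier \cite{AKP}.

We replace the study of configurations by a computation. To a triangulation $U$ we attach the polynomial $Q_U=\sum(xy+yz+zx)$, with one summand for each triangle, where the sides $x,y,z$ are treated as variables. A count shows that $\lambda$ preserves $Q_U$. If a flip replaces the diagonal $c$ of a quadrilateral $abde$ by $f$, then $Q_U$ decreases by
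\[(c-f)(a+b+d+e)+(a-d)(b-e).\]
The first term lists the sides of the quadrilateral and the second tells how they are arranged. This recovers the triangles and their orientations together. We never have to track a folded triangle, and the construction of $H$ applies to $S_{1,1}$ without change.

\begin{remark}
Several ingredients are borrowed. The plan of building $H$ on one triangulation and then propagating along flips is that of \cite{IM,Sh1}, and the propagation goes back to \cite{Ivanov}. Squares and pentagons of flips are used to prove rigidity by Korkmaz--Papadopoulos \cite{KP} and in \cite{AKP}. That they count shared triangles, our Lemma \ref{links}, appears in flip graph form in \cite[Section 3]{Sh2}. The coefficients of $Q_U$ are an unsigned version of the signed adjacency matrix of Fomin--Shapiro--Thurston \cite{FST}, and the formula above is an analogue of matrix mutation. Triangulations with all valences at least three are also familiar in that subject; see eg Ladkani \cite{Lad}. Our contribution is the count in Lemma \ref{preserved} and the reconstruction in Proposition \ref{homeo}.
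\end{remark}

\section{The Arc Complex}\label{background}

Our conventions are those of \cite{Sh1}. Arcs are unoriented and essential, end at marked points, and have embedded interiors that miss the marked points. Disjointness refers to interiors. Homeomorphisms and isotopies respect the marked points. We use the same name for an arc and its isotopy class, and for a simplex and its set of vertices.

In this section $S\neq S_{0,1},S_{0,2}$. We recall some standard facts. A \emph{triangulation} is a maximal simplex of $\arc$. It has $N=6g+3n-6\geq3$ arcs, which cut $S$ into $2N/3$ triangles. Conversely, the edges of any decomposition of $S$ into triangles, with vertex set the marked points, form a triangulation. The \emph{valence} of a marked point is the number of corners of triangles at that point. A triangle is \emph{folded} if two of its sides are the same arc. Since $S$ is orientable, the vertex between those two sides then has valence one. We call a triangulation \emph{unfolded} if it has no folded triangle.

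Let $c$ be an arc of a triangulation $U$. If $c$ is the repeated side of a folded triangle, then no other triangulation contains $U\setminus\{c\}$. Otherwise $c$ is a diagonal of a quadrilateral, and exactly one other triangulation contains $U\setminus\{c\}$. This is the \emph{flip} $U_c$, in which $c$ is replaced by the other diagonal. Thus $U$ is unfolded exactly when all of its arcs can be flipped.

For distinct arcs $x,y$ of an unfolded triangulation $U$, let $m_U(x,y)\in\{0,1,2\}$ be the number of triangles having both $x$ and $y$ as sides.

\begin{lemma}\label{links}
The link of $U\setminus\{x,y\}$ in $\arc$ is a $4$-cycle if $m_U(x,y)=0$, is a $5$-cycle if $m_U(x,y)=1$, and contains no cycle if $m_U(x,y)=2$.
\end{lemma}

\begin{proof}
Cut $S$ along $U\setminus\{x,y\}$. The link is the complex of those essential arcs in the pieces that are not isotopic to boundary segments (see eg \cite[Section 2.1]{DRT}). Triangular pieces contain no such arcs. If $m_U(x,y)=0$, the remaining pieces are two quadrilaterals, whose diagonals form a $4$-cycle. If $m_U(x,y)=1$, the remaining piece is a pentagon, whose diagonals form a $5$-cycle.

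If $m_U(x,y)=2$, the remaining piece is the quadrilateral around $x$ with its two sides $y$ glued together. When these sides are opposite, we get an annulus with one marked point on each boundary circle. Its arcs, indexed by winding number, form a bi-infinite path. When they are adjacent, we get a bigon with one interior marked point. Its four arcs form a path: loop, radius, radius, loop.
\end{proof}

\begin{lemma}\label{base}
If $S\neq S_{0,3}$, then $S$ has a triangulation $T$ with all valences at least three. Any such $T$ is unfolded, and so is each of its flips $T_c$.
\end{lemma}

\begin{proof}
For $S_{0,4}$, take the tetrahedron. For $S_{g,1}$ with $g\geq1$, take any triangulation. To add a marked point, place it inside a triangle and join it to the three corners.

The triangulation $T$ is unfolded because it has no vertex of valence one. A folded triangle of $T_c$ would therefore be one of the two new triangles, folded at the corner opposite the new arc. That corner would be the only one at its vertex. Since $c$ divides it in two, the vertex would have valence two in $T$.
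\end{proof}

We need the following theorem only for Corollary \ref{global}.

\begin{prop}[Mosher \cite{Mosher}]\label{connected}
Every triangulation of $S$ can be reached from every other by finitely many flips.
\end{prop}

\section{Exceptional Cases}\label{exceptional}

The complex $\mathcal{A}(S_{0,1})$ is empty, $\mathcal{A}(S_{0,2})$ is a point, and every other arc complex has dimension at least two.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{global} for $S_{0,1}$ and $S_{0,2}$]
Take $\X=\arc$. The dimension bound and the existence of $\lambda$ force $S'$ to be homeomorphic to $S$, and every homeomorphism induces $\lambda$. The group $\Mod(S)$ is $\Z/2$ or $(\Z/2)^2$, so it equals its center and the uniqueness statement is automatic.
\end{proof}

\section{The General Case}

From now on $S\neq S_{0,1},S_{0,2},S_{0,3}$ and $\dim\arcp\leq\dim\arc$. Fix a triangulation $T$ as in Lemma \ref{base}. Let $\X_k$ be the subcomplex of $\arc$ formed by the triangulations within $k$ flips of $T$, together with their faces. It is finite, because a triangulation has at most $N$ flips.

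We will prove that $\X_k$ is rigid for all $k\geq3$. We first show that locally injective maps respect flips and the numbers $m_U(x,y)$. We then construct $H$ from these numbers, taken for $U=T$ and for the flips of $T$. In the next three statements, $\Y$ is a subcomplex of $\arc$ and $\lambda:\Y\to\arcp$ is a locally injective simplicial map.

\begin{lemma}\label{flips}
If $\Y$ contains a triangulation $U$, then $\lambda(U)$ is a triangulation with $N$ arcs. If $\Y$ also contains a flip $U_c$, then $\lambda$ is injective on $U\cup U_c$, and $\lambda(U_c)$ is the flip of $\lambda(U)$ at $\lambda(c)$.
\end{lemma}

\begin{proof}
The simplex $\lambda(U)$ has $N$ vertices, so it is maximal by the dimension bound. Both $U$ and $U_c$ lie in the star of any arc of $U\setminus\{c\}$, so $\lambda$ is injective on their union. Hence $\lambda(U_c)$ is a second triangulation containing $\lambda(U)\setminus\{\lambda(c)\}$.
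\end{proof}

\begin{lemma}\label{preserved}
Suppose that $U$ is unfolded and that $\Y$ contains every triangulation within two flips of $U$. Then $\lambda(U)$ is unfolded, and
\[m_{\lambda(U)}(\lambda(x),\lambda(y))=m_U(x,y)\qquad\text{for all distinct }x,y\in U.\]
\end{lemma}

\begin{proof}
By Lemma \ref{flips} every arc of $\lambda(U)$ can be flipped, so $\lambda(U)$ is unfolded. Write $m'$ and $m$ for the left and right sides of the desired equation, and put $\sigma=U\setminus\{x,y\}$, a nonempty simplex.

Suppose $m\leq1$. By Lemma \ref{links}, the link of $\sigma$ is a cycle of length $4+m\leq5$. Its edges give the triangulations containing $\sigma$, with consecutive ones related by a flip. All of these are within two flips of $U$, so they lie in the star in $\Y$ of any vertex of $\sigma$. Thus $\lambda$ embeds the cycle in the link of $\lambda(\sigma)$, and Lemma \ref{links} gives $m'=m$.

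If $m=2$, then trivially $m'\leq m$. So $m'\leq m$ for every pair $\{x,y\}$. Summed over all pairs, both $m$ and $m'$ give three times the number of triangles, which is $2N$. Hence equality holds for every pair.
\end{proof}

Now regard arcs as commuting indeterminates over $\Z$. For an unfolded triangulation $U$, put
\[Q_U=\sum_{\{x,y\}\subset U}m_U(x,y)\,xy=\sum_{\text{triangles }xyz}(xy+yz+zx).\]
Once the surface is oriented, each triangle has a \emph{word}: the cyclic sequence of its sides, read counterclockwise. Suppose the two triangles at $c\in U$ have words $(c,a,b)$ and $(c,d,e)$. Here $a\neq b$ and $d\neq e$, but $\{a,b\}$ and $\{d,e\}$ may overlap. The flip at $c$ replaces these triangles by $(f,b,d)$ and $(f,e,a)$, where $f$ is the new arc; see Figure \ref{fig}. If $U_c$ is also unfolded, then since $ab+de-bd-ea=(a-d)(b-e)$, we have
\begin{equation}\label{identity}
Q_U-Q_{U_c}=(c-f)(a+b+d+e)+(a-d)(b-e).
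\end{equation}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.1]
\foreach \s in {0,4}{
\begin{scope}[shift={(\s,0)}]
\draw (1,0)--(0,1)--(-1,0)--(0,-1)--cycle;
\fill (1,0) circle (1.5pt) (0,1) circle (1.5pt)
      (-1,0) circle (1.5pt) (0,-1) circle (1.5pt);
\node at (.67,.67) {$a$};   \node at (-.67,.67) {$b$};
\node at (-.67,-.67) {$d$}; \node at (.67,-.67) {$e$};
\end{scope}}
\draw (-1,0)--node[above]{$c$}(1,0);
\draw (4,-1)--node[right]{$f$}(4,1);
\draw[->] (1.6,0)--(2.4,0);
\end{tikzpicture}
\caption{The flip from $U$ to $U_c$}
\label{fig}
\end{figure}

This identity produces the homeomorphism (cf \cite[Prop.~3.8]{IM}).

\begin{prop}\label{homeo}
If $\Y$ contains $\X_3$, then some homeomorphism $H:S\to S'$ takes each arc $x\in T$ to $\lambda(x)$.
\end{prop}

\begin{proof}
Orient $S$ and $S'$. Let $T'=\lambda(T)$, and give each arc of $T'$ the name of its preimage in $T$. For $c\in T$, Lemma \ref{flips} says that $\lambda$ takes the new arc $f$ of $T_c$ to the new arc of $T'_c$, which we also call $f$. By Lemma \ref{base}, Lemma \ref{preserved} applies to both $T$ and $T_c$. So $T'$ and $T'_c$ are unfolded, $Q_{T'}=Q_T$, and $Q_{T'_c}=Q_{T_c}$.

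Let the words at $c$ be $(c,a,b)$, $(c,d,e)$ in $T$, and $(c,p,q)$, $(c,r,s)$ in $T'$. None of $a,b,d,e,p,q,r,s$ equals $c$ or $f$. Apply \eqref{identity} to $T$ and to $T'$. Comparing coefficients of $c$, and then setting $c=f=0$, gives
\begin{align}
a+b+d+e&=p+q+r+s,\label{sum}\\
(a-d)(b-e)&=(p-r)(q-s).\label{product}
\end{align}

\emph{Step 1: for a suitable orientation of $S'$, the triangulations $T$ and $T'$ have a word in common.}
Take any $c\in T$. If the polynomial in \eqref{product} is nonzero, then some monomial has a positive coefficient, because the coefficients sum to zero. This monomial is one of $ab,de$, and is also one of $pq,rs$. If the polynomial is zero, then $a=d$ or $b=e$. By \eqref{sum}, one of $a,b$ then lies in both $\{p,q\}$ and $\{r,s\}$, and the other lies in at least one of them. In either case, a triangle of $T$ and a triangle of $T'$ have the same three sides. After reversing the orientation of $S'$ if necessary, they have the same word. We keep this orientation from now on.

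\emph{Step 2: if $T$ and $T'$ have one word at an arc $c$ in common, then their other words at $c$ also agree.}
Choose the notation so that $(p,q)=(a,b)$. By \eqref{sum}, the pair $(r,s)$ is $(d,e)$ or $(e,d)$. In the second case \eqref{product} would give
\[0=(a-d)(b-e)-(a-e)(b-d)=(a-b)(d-e),\]
which is impossible because $a\neq b$ and $d\neq e$.

Any two triangles of $T$ are joined by a chain of triangles in which consecutive ones share a side. So Steps 1 and 2 show that $T$ and $T'$ have the same two words at every arc. They therefore have the same list of words, counted with multiplicity. But each surface is rebuilt from its list: take one oriented triangle for each word, glue the two sides with each name so as to reverse their boundary orientations, and mark the vertices. Identifying triangles with matching words thus defines $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
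Let $\X=\X_k$ for any $k\geq3$, let $\lambda:\X\to\arcp$ be a locally injective simplicial map, and take $H$ from Proposition \ref{homeo}. The induced map $H_*$ agrees with $\lambda$ on the arcs of $T$. Suppose they agree on the arcs of a triangulation $U$ in $\X$, and that $U_c$ also lies in $\X$. By Lemma \ref{flips}, both maps take $U_c$ to the flip of $\lambda(U)$ at $\lambda(c)$, so they agree on the new arc too. By induction on the number of flips, $H_*|_{\X}=\lambda$.

For uniqueness, suppose that $H'$ also induces $\lambda$, and put $h=H^{-1}H'$. Then $h$ fixes the isotopy class of each arc of $T$. Two systems of disjoint, pairwise non-isotopic arcs that are isotopic arc by arc are ambient isotopic \cite[Section 2.3]{FM}, so we may assume that $h$ maps each arc of $T$ to itself.

Suppose $h$ maps each triangle to itself. It preserves each of the three distinct sides of a triangle, hence each corner, and hence the direction of each side. We may then isotope $h$ to fix the arcs of $T$ pointwise, and the Alexander trick in each triangle shows that $h$ is isotopic to the identity.

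Otherwise two different triangles have the same three sides, so together they make up $S$. With opposite words they would form $S_{0,3}$. So their words are equal, $S=S_{1,1}=\R^2/\Z^2$, and $T$ consists of the sides and a diagonal of the unit square. The involution $\iota(v)=-v$ preserves these arcs and exchanges the two triangles. By the previous paragraph $\iota h$ is isotopic to the identity. Thus $h$ represents the central element $-I$ of $\Mod(S_{1,1})=\mathrm{GL}_2(\Z)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
The finite sets $\X_3\subseteq\X_4\subseteq\cdots$ are rigid, and their union is $\arc$ by Proposition \ref{connected}. The preceding proof therefore also applies with $\X=\arc$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iso}]
If both surfaces are $S_{0,3}$, there is nothing to prove. Otherwise, apply Theorem \ref{main} to a restriction of the isomorphism or of its inverse.
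\end{proof}

\end{document}
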